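# An elementary proof of the second-order estimate for complex Hessian equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the uniform gradient and complex Hessian bounds for the complex $k$-Hessian equation on a compact Kähler manifold. These bounds contain the second-order estimate of Huang, Zhang and Zhang that is linear in the gradient. The proof consists of two applications of the maximum principle and the interior gradient estimate for the Laplacian. The main point is that a Hölder estimate with a small exponent follows directly from a two-point maximum principle, with no curvature assumption.

## 1. Introduction

Let $(M,\omega)$ be a compact Kähler manifold of complex dimension $n$, and let $2\le k\le n$. For a smooth real function $u$, let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $\omega_u=\omega+\sqrt{-1}\partial\bar\partial u$ with respect to $\omega$. We call $u$ *admissible* if $\lambda$ lies everywhere in the cone $\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\}$. We write $|\nabla u|^2=g^{i\bar j}u_iu_{\bar j}$ and $\Delta u=g^{i\bar j}u_{i\bar j}$.

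**Theorem 1.** *Let $u$ be a smooth admissible solution of*
$$\sigma_k(\lambda)^{1/k}=h>0,\qquad\text{with}\quad \|h\|_{C^2(M)}\le H,\quad -U\le u\le 0 .$$
*There is a constant $C$, depending only on $(M,\omega)$, $k$, $H$ and $U$, such that*
$$\sup_M|\nabla u|^2+\sup_M\lambda_1\le C .$$
*In particular, after enlarging $C$,*
$$\sup_M\lambda_1\le C\Big(1+\sup_M|\nabla u|^2\Big)^{1/2},\qquad \sup_M\Delta u\le C\Big(1+\sup_M|\nabla u|\Big).\tag{1}$$

The estimates (1) are the main theorem of Huang–Zhang–Zhang [HZZ, Theorem 1.1]. That theorem also assumes a positive lower bound for $h$, which we do not need.

### Previous proofs

The estimates in Theorem 1 are known. The proofs we know of are the following.

- Hou–Ma–Wu [HMW] proved $\sup\lambda_1\le C(1+\sup|\nabla u|^2)$. Dinew–Kołodziej [DK17] then bounded the gradient by a blow-up argument and a Liouville theorem for maximal $k$-subharmonic functions. Székelyhidi [Sz] extended this method to general equations.
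- Chu–Liu [CL] replaced the blow-up by a logarithmic modulus of continuity. They obtain it from a sup-convolution, an $L^1$ approximation estimate and an $L^1$–$L^\infty$ stability theorem. The last of these rests on auxiliary Monge–Ampère equations.
- Guo–Song [GS] prove stability by solving an auxiliary Monge–Ampère equation, and deduce that the solutions are precompact in $C^0$. They bound the gradient by comparison with a nearby admissible function. For the Hessian they use either [Sz], or Green's functions and a refined concavity condition.
- Zhang–Zhang [ZZ] proved (1) under a smallness condition on the product of curvature and oscillation. Huang–Zhang–Zhang [HZZ] removed that condition. They use the equicontinuity theorems of [DK14, CL], the comparison and compactness argument of [GS], and a concavity inequality of Dong–Zhang [DZ].

Each general proof thus combines a second-order computation with a separate Liouville or stability theorem for the nonlinear equation.

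### What is new

Our proof needs no such theorem, and it also shortens the second-order computation.

1. **A direct Hölder estimate (Section 3).** We bound a Hölder norm of $u$ by maximizing one explicit function on $M\times M$. This replaces the Liouville theorem, stability, pluripotential theory, auxiliary equations and compactness arguments.
2. **A short proof of the Hou–Ma–Wu inequality (Section 4).** One inequality, Lemma 3, handles all third-order terms for every configuration of eigenvalues. It needs no refined concavity inequality, no case distinction on $\lambda_n/\lambda_1$, no splitting of the indices, and no separate treatment of multiple eigenvalues.

Beyond basic Riemannian and Kähler geometry, we quote only two classical facts: the ellipticity and concavity of $\sigma_k^{1/k}$, and the interior gradient estimate for the Laplacian. All constants are computable.

Several ideas are borrowed. The last step, which combines a modulus of continuity with the Hou–Ma–Wu inequality, follows [CL]. The test function in Section 4 is of the type used in [HMW]. Doubling of variables comes from viscosity theory [IL], where parallel transport is the standard tool on manifolds [AFS]. The concave weight in Section 3 is a two-point analogue of the one in Błocki's gradient estimate [B].

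Hölder estimates for this equation are also known; see Xu [X], whose proof involves a blow-up argument, as discussed in [CL]. Our contribution in Section 3 is the direct proof for Lipschitz $h$.

## 2. Notation and concavity

We may assume that $M$ is connected. Constants $C,C_0,C_1,C_2$ depend only on the data in Theorem 1. Put
$$P=|\nabla u|^2,\qquad K=1+\sup_M P .$$

We normalize the Riemannian metric by $g(\partial_i,\partial_{\bar j})=g_{i\bar j}$, write $d$ for its distance, and measure $\|h\|_{C^2}$ with it. Every unit $(1,0)$-vector has the form $e=(X-\sqrt{-1}JX)/\sqrt2$ with $X$ a real unit vector, and
$$u_{e\bar e}=\tfrac12\big[\nabla^2u(X,X)+\nabla^2u(JX,JX)\big],\qquad |u_e|^2=\tfrac12\big[du(X)^2+du(JX)^2\big].\tag{2}$$

Let $\Gamma$ be the set of Hermitian matrices with eigenvalues in $\Gamma_k$, and let $F=\sigma_k^{1/k}$ on $\Gamma$. By Gårding's theory [G], $\Gamma$ is a convex cone, $F$ is concave on it, and the derivatives $f_i=\partial\sigma_k^{1/k}/\partial\lambda_i$ are positive on $\Gamma_k$. Since $F$ is homogeneous of degree one, its tangent plane at $\operatorname{diag}(\lambda)$ gives
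$$F(B)\le\sum_i f_i(\lambda)B_{i\bar i}\quad\text{for all }B\in\Gamma,\qquad\text{with equality for }B=\operatorname{diag}(\lambda).\tag{3}$$

Write $\mathcal F=\sum_i f_i$. For $p\in\mathbb C^n$, the matrix $B=I+pp^*$ has eigenvalues $(1+|p|^2,1,\dots,1)$. So (3) gives
$$(1+|p|^2)^{1/k}\le\mathcal F+\sum_i f_i|p_i|^2 .\tag{4}$$
In particular $\mathcal F\ge1$. Since $\sigma_1>0$, we also have $\lambda_1>0$ and $|\lambda_i|\le n\lambda_1$.

At a given point we use a unitary frame in which $\omega_u=\operatorname{diag}(\lambda)$. The linearized operator there is $Lv=\sum_i f_iv_{i\bar i}$. By the equality in (3),
$$\sum_i f_i\lambda_i=h,\qquad Lu=h-\mathcal F .$$

## 3. The Hölder estimate

Choose $\kappa\ge1$ such that the sectional curvature of $M$ is at least $-\kappa$. Set
$$\alpha=\frac1{\kappa(U+3)^2}\in(0,1),\qquad D=\max\{1,\operatorname{diam}M\}.$$

**Proposition 2.** *For all $x,y\in M$ we have $|u(x)-u(y)|\le C\,d(x,y)^\alpha$.*

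*Proof.* Let $\rho(t)=(U+3)^2-\frac12(2-t)^2$. On $[-U,0]$,
$$U+3\le\rho\le\frac1{\alpha\kappa},\qquad 2\le\rho'\le U+2,\qquad \rho''=-1 .$$
It suffices to bound
$$N=\sup_{x\ne y}\frac{u(y)-u(x)}{\rho(u(x))\,d(x,y)^\alpha},$$
and we may assume $N\ge1$. Since $u$ is smooth and $\alpha<1$, the quotient tends to zero at the diagonal. The supremum is therefore attained at a pair $x\neq y$. Thus
$$u(x')+N\rho(u(x'))\,d(x',y')^\alpha-u(y')\ge0\qquad\text{for all }x',y'\in M,\tag{5}$$
with equality at $(x,y)$.

From now on $\rho$ and $\rho'$ without an argument are evaluated at $u(x)$. Put $\ell=d(x,y)$ and
$$s=N\ell^\alpha=\frac{u(y)-u(x)}{\rho}\in(0,1].$$
Let $\gamma:[0,\ell]\to M$ be a unit-speed minimizing geodesic from $x$ to $y$.

*First derivatives.* Take $(x',y')=(\gamma(t),y)$ in (5), so that $d(x',y')=\ell-t$. Differentiating at $t=0^+$ gives
$$\alpha\rho N\ell^{\alpha-1}\le(1+s\rho')\,du(\dot\gamma(0)).$$
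Since $1+s\rho'\le U+3\le\rho$, it follows that
$$\alpha N\le D\sqrt{2P(x)} .\tag{6}$$
It remains to bound the gradient at the single point $x$.

*Second derivatives.* Let $X\in T_xM$ be a real unit vector. Extend it to a parallel field $X(\tau)$ along $\gamma$, and put $Y=X(\ell)$. Let $\ell_t$ be the length of the curve $\tau\mapsto\exp_{\gamma(\tau)}(tX(\tau))$, which joins $x_t=\exp_x(tX)$ to $y_t=\exp_y(tY)$. The variation formulas for length give, at $t=0$,
$$\frac{d\ell_t}{dt}=0,\qquad \frac{d^2\ell_t}{dt^2}=-\int_0^\ell\langle R(X,\dot\gamma)\dot\gamma,X\rangle\,d\tau\le\kappa\ell .$$

By (5) and $d(x_t,y_t)\le\ell_t$, the function
$$t\mapsto u(x_t)+N\rho(u(x_t))\,\ell_t^\alpha-u(y_t)$$
is nonnegative and vanishes at $t=0$. It is smooth near $0$, even if $y$ is a cut point of $x$. Its second derivative at $0$ is therefore nonnegative. Using $\rho''=-1$ and $\alpha\kappa\rho\le1$, we get
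$$\nabla^2u(Y,Y)\le(1+s\rho')\,\nabla^2u(X,X)-s\,du(X)^2+s .\tag{7}$$

Take a unitary frame at $x$ that diagonalizes $\omega_u(x)$. Since $J$ is parallel, its parallel transport along $\gamma$ is a unitary frame at $y$. Let $B$ be the matrix of $\omega_u(y)$ in that frame, so that $B\in\Gamma$ and $F(B)=h(y)$. Average (7) over $X$ and $JX$, and use (2). With $\lambda_i$ and $u_i$ evaluated at $x$, this gives
$$B_{i\bar i}-1\le(1+s\rho')(\lambda_i-1)-s|u_i|^2+s .$$
Since $\rho'\ge2$,
$$B_{i\bar i}\le(1+s\rho')\lambda_i-s\,(1+|u_i|^2).$$
Multiply by $f_i(\lambda(x))$ and sum over $i$. By (3) and (4),
$$h(y)\le(1+s\rho')\,h(x)-s\,(1+P(x))^{1/k}.$$
Finally, $h(x)-h(y)\le H\ell$ and $\ell/s=\ell^{1-\alpha}/N\le D$. Hence
$$(1+P(x))^{1/k}\le H(U+2+D).$$
Together with (6), this bounds $N$. ∎

*Remark.* The argument needs a positive concave weight with $\rho'>\alpha\kappa\rho$ on an interval of length $U$. Such a weight exists only if $\alpha\kappa U<1$. For $\alpha=1$ this is a smallness condition on curvature times oscillation, of the kind assumed in [ZZ]. Taking $\alpha$ small removes the condition, and any positive exponent suffices in Section 5.

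## 4. The Hou–Ma–Wu inequality

**Lemma 3.** *Let $b$ be a smooth real function near $x_0$ such that $\lambda_1\le e^b$, with equality at $x_0$. Suppose $\lambda_1(x_0)\ge1$. Then at $x_0$,*
$$Lb\ge-\sum_i f_i\,\frac{|\lambda_i|}{\lambda_1}\,|b_i|^2-C_0\mathcal F,$$
*where $C_0$ depends only on $(M,\omega)$ and $H$.*

*Proof.* We apply (3) in a rotating frame. In this proof, $\lambda_i$, $f_i$ and $b_i$ denote values at $x_0$.

Choose holomorphic normal coordinates centred at $x_0$ in which $\omega_u(x_0)=\operatorname{diag}(\lambda)$. Write $\omega_u=\sqrt{-1}\partial\bar\partial\varphi$ locally, and let $G=(g_{p\bar q})=I+O(|z|^2)$. The Hermitian matrix $A=G^{-1/2}(\varphi_{p\bar q})G^{-1/2}$ represents $\omega_u$ in a unitary frame, and
$$A_{p\bar q}=\varphi_{p\bar q}-\tfrac12(\lambda_p+\lambda_q)(g_{p\bar q}-\delta_{pq})+O(|z|^3).$$
Partial derivatives of $\varphi$ commute, and $\partial_i\partial_{\bar i}g_{p\bar q}(0)$ is bounded by the curvature. Moreover $A_{1\bar1}\le e^b$, with equality at $0$. Hence at $0$,
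$$\begin{aligned}
\partial_1A_{i\bar1}&=\partial_iA_{1\bar1}=\lambda_1b_i,\\
\partial_1\partial_{\bar1}A_{i\bar i}&\le\partial_i\partial_{\bar i}A_{1\bar1}+C\lambda_1\le\lambda_1\big(b_{i\bar i}+|b_i|^2+C\big).
\end{aligned}\tag{8}$$

Let $S(z)$ be the skew-Hermitian matrix with $S_{i1}=-b_iz_1$ and $S_{1i}=\overline{b_iz_1}$ for $i\ge2$, and all other entries zero. Then $T=e^S$ is unitary. Put $B=TAT^*$.

Fix $i\ge2$. The $i$-th row of $T$ has entries $T_{ip}=\delta_{ip}-b_iz_1\delta_{1p}+O(|z|^2)$. Expanding $B-\lambda_iI=T(A-\lambda_iI)T^*$ gives
$$B_{i\bar i}=A_{i\bar i}-2\operatorname{Re}\big(\overline{b_iz_1}\,A_{i\bar1}\big)+(\lambda_1-\lambda_i)|b_iz_1|^2+O(|z|^3).$$
Here the $O(|z|^2)$ part of the row contributes only $O(|z|^3)$, because the $i$-th row and column of $A(0)-\lambda_iI$ vanish. By (8), at $0$,
$$\partial_1\partial_{\bar1}B_{i\bar i}=\partial_1\partial_{\bar1}A_{i\bar i}-(\lambda_1+\lambda_i)|b_i|^2\le\lambda_1b_{i\bar i}-\lambda_i|b_i|^2+C\lambda_1 .\tag{9}$$

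The matrices $B$ and $A$ have the same eigenvalues, so $F(B)=h$ and $B_{1\bar1}\le e^b$. By (3),
$$h\le f_1e^b+\sum_{i\ge2}f_iB_{i\bar i}$$
near $0$, with equality at $0$. Apply $\partial_1\partial_{\bar1}$ at $0$ and use (9):
$$h_{1\bar1}\le\lambda_1Lb+f_1\lambda_1|b_1|^2-\sum_{i\ge2}f_i\lambda_i|b_i|^2+C\lambda_1\mathcal F .$$
Dividing by $\lambda_1\ge1$ and using $\mathcal F\ge1$ proves the lemma. ∎

**Proposition 4** (Hou–Ma–Wu). *We have $\sup_M\lambda_1\le CK$.*

*Proof.* Put $E=\sum_i f_i\lambda_i^2$. Differentiating the equation once gives $\sum_i f_iu_{i\bar ip}=h_p$. The usual Bochner computation then yields
$$\begin{aligned}
LP&\ge\sum_{i,p}f_i\big(|u_{pi}|^2+|u_{p\bar i}|^2\big)+2\operatorname{Re}\sum_ph_pu_{\bar p}-CP\mathcal F\\
&\ge\tfrac12E-C_1K\mathcal F .
\end{aligned}\tag{10}$$
In the last step we used $|u_{i\bar i}|^2=(\lambda_i-1)^2\ge\frac12\lambda_i^2-1$ and $\mathcal F\ge1$.

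Define
$$w=C_0+C_1+1-u,\qquad W=2K-P\in[K,2K],$$
and let $x_0$ be a maximum point of the continuous function
$$Q=\log\lambda_1+\frac{w^2}2-\frac1{2n}\log W .$$
The last two terms have oscillation at most $C$. It therefore suffices to prove $\lambda_1(x_0)\le CK$, and we may assume $\lambda_1(x_0)\ge1$.

Lemma 3 applies to $b=Q(x_0)-\frac12w^2+\frac1{2n}\log W$. At $x_0$,
$$b_i=wu_i-\frac{P_i}{2nW},\qquad -Lb=w(\mathcal F-h)+\frac{LP}{2nW}+\sum_if_i\Big(|u_i|^2+\frac{|P_i|^2}{2nW^2}\Big).$$
Put $\theta_i=|\lambda_i|/\lambda_1\le n$. Since $2\theta_iw^2\le1+\theta_i^2w^4$ and $|u_i|^2\le K$,
$$\theta_i|b_i|^2\le2\theta_iw^2|u_i|^2+\frac{|P_i|^2}{2nW^2}\le|u_i|^2+\frac{|P_i|^2}{2nW^2}+\frac{w^4K\lambda_i^2}{\lambda_1^2}.$$
Insert these expressions into Lemma 3. The terms containing $|u_i|^2$ and $|P_i|^2$ cancel, leaving
$$w(\mathcal F-h)+\frac{LP}{2nW}\le C_0\mathcal F+\frac{w^4K}{\lambda_1^2}E .$$
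By (10) and $w\ge C_0+C_1+1$,
$$\mathcal F+\Big(\frac1{8nK}-\frac{w^4K}{\lambda_1^2}\Big)E\le wH .$$

If $\lambda_1^2\le16nw^4K^2$, we are done, since $w\le C$. Otherwise
$$\mathcal F+f_1\frac{\lambda_1^2}{16nK}\le wH .$$
Then (4), with $p=(\lambda_1/\sqrt{16nK},0,\dots,0)$, gives $\lambda_1^2\le16nK(wH)^k$. Again $\lambda_1(x_0)\le CK$. ∎

## 5. Proof of Theorem 1

We use the interior gradient estimate for the Laplacian. There are $r_0\in(0,1]$ and $C$, depending only on $(M,\omega)$, such that
$$|\nabla v|(x)\le C\Big(\frac1r\sup_{d(x,y)\le r}|v(y)-v(x)|+r\sup_M|\Delta v|\Big)$$
for all smooth $v$, all $x\in M$ and all $0<r\le r_0$. This is the interior $W^{2,q}$ estimate [GT, Theorem 9.11] for a fixed $q>2n$, combined with Sobolev embedding and scaling.

Since $-n<\Delta u\le n\lambda_1$, Proposition 4 gives $|\Delta u|\le CK$. Together with Proposition 2 and $r^{\alpha-1}\ge1$, this yields
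$$\sqrt K\le1+\sup_M|\nabla u|\le C_2\big(r^{\alpha-1}+rK\big)\qquad(0<r\le r_0).$$
Take $r=\varepsilon/\sqrt K$, where $\varepsilon=\min\{r_0,1/(2C_2)\}$. Then $C_2rK\le\frac12\sqrt K$, so
$$\sqrt K\le2C_2\,\varepsilon^{\alpha-1}K^{(1-\alpha)/2},\qquad\text{that is,}\qquad K\le\big(2C_2\,\varepsilon^{\alpha-1}\big)^{2/\alpha}.$$
Thus $K\le C$, and Proposition 4 gives $\sup_M\lambda_1\le C$. The estimates (1) follow at once. Since $|\lambda_i|\le n\lambda_1$, the whole complex Hessian of $u$ is bounded as well. ∎
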